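\documentclass[12pt]{amsart}

\usepackage{amssymb,latexsym,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\q}{\mathfrak{q}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Dif}{\mathfrak{D}_F}
\newcommand{\ringO}{\mathcal{O}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bl}{\boldsymbol{l}}
\newcommand{\bt}{\boldsymbol{\theta}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\A}{\mathbb{A}_F}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\norm}{\mathrm{N}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Low}{\mathcal{L}}

\begin{document}

\title[Determining Hilbert Modular Forms without a Trace Formula]
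{Determining Hilbert Modular Forms without a Trace Formula: The Level Aspect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Hilbert modular forms, Rankin-Selberg convolution, spectral gap}
\subjclass[2010]{Primary 11F41, 11F67; secondary 11F30}

\begin{abstract}
In this paper, we give a short proof of a theorem of Hamieh and Tanabe: the values $L(\f\otimes\g,\frac12)$, taken over the primitive Hilbert cusp forms $\f$ of one weight and of infinitely many prime levels, determine the primitive form $\g$. Instead of the Petersson trace formula, we use a single test form, obtained by cutting off finitely many Fourier modes near a cusp. The proof applies to all totally real fields and all even weights, including weight $2$.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

How much of a cusp form can be recovered from the central values of its twisted $L$-functions? Luo and Ramakrishnan \cite{luo-ramakrishnan} showed that the twists by quadratic characters are enough to recover a primitive form over $\Q$. Luo \cite{luo2} reached the same conclusion with the characters replaced by primitive forms of fixed weight and varying prime level, and Ganguly, Hoffstein and Sengupta \cite{ghs} did so with forms of level $1$ and varying weight. Hamieh and Tanabe \cite{ht-level,ht-weight} carried the last two results over to totally real fields.

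Our aim is to give a simpler proof of their theorem in the level aspect. Let $F$ be a totally real field of degree $n$; the remaining notation is explained in Sections~\ref{sec:background} and~\ref{sec:rs}.

\begin{theorem}[Hamieh and Tanabe \cite{ht-level}]\label{main}
Fix $\bk,\bl,\bl'\in2\mathbb{N}^n$ and primitive forms $\g\in S_{\bl}^{\mathrm{new}}(\n)$ and $\g'\in S_{\bl'}^{\mathrm{new}}(\n')$. Assume that, for infinitely many prime ideals $\q$, every primitive form $\f\in S_{\bk}^{\mathrm{new}}(\q)$ satisfies
$$L\left(\f\otimes\g,\frac12\right)=L\left(\f\otimes\g',\frac12\right).$$
Then $\g=\g'$.
\end{theorem}

The proof in \cite{ht-level}, the only one we know of in this generality, evaluates a twisted harmonic first moment by the Petersson formula of Trotabas \cite{trotabas}. The off-diagonal terms are estimated with Weil's bound for Kloosterman sums, bounds for Bessel functions, a device of Luo \cite{luo1} for summing over units, and the Ramanujan bound of Blasius \cite{blasius}. The oldforms are then removed by a computation with an explicit orthogonal basis. The recent work of \c{C}i\c{c}ek and Hamieh \cite{cicek-hamieh} on prime power levels over $\Q$ also proceeds through a Petersson formula.

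We keep the outer frame of \cite{luo2} and \cite{ht-level}, namely an approximate functional equation, a main term of size $\log\norm(\q)$, and strong multiplicity one. None of the tools listed in the previous paragraph is used. The approximate functional equation writes $L(\f\otimes\g,\frac12)$ as a linear form in the Fourier coefficients of $\f$, and it is enough to evaluate this linear form at one well-chosen $\bP\in S_{\bk}^{\mathrm{new}}(\q)$. To find $\bP$, we cut off a finite sum of Fourier modes so that it is supported in an embedded neighborhood of the cusp, and project it to $S_{\bk}(\q)$. The neighborhood is large, so the cut-off function is almost holomorphic, and the projection hardly changes it. Parseval's identity then gives all the information about the coefficients of $\bP$ that we need. Units and ideal classes disappear in one unfolding. Oldforms contribute nothing, because the finite sum is chosen to be exactly orthogonal to them.

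Besides the standard theory of newforms and of Rankin-Selberg convolutions, we use the spectral decomposition for $\GL_2$. When some $k_j$ equals $2$, we also use Selberg's eigenvalue bound over $F$; any positive lower bound independent of the level would do. The method does not evaluate the particular moment studied in \cite{ht-level}, which the theorem does not require.

Several of these ideas have a history. Cutting off a holomorphic model and correcting it by an $L^2$ estimate is the method of peak sections in complex geometry; see Tian \cite{tian}, and see \cite{amm} for localization near a cusp by means of a spectral gap. The form $\bP$ is a substitute for a Poincar\'e series. Soft proofs that a fixed coefficient of such a series tends to a Kronecker delta were given by Kowalski, Saha and Tsimerman \cite{kst} and, for Hilbert modular forms with all $k_j>2$, by Kumari \cite{kumari}. Those results are qualitative, whereas we must control all the coefficients at once. Lemma~\ref{lem:mean-square} is a dual form of the large sieve inequality of Deshouillers and Iwaniec \cite{di}, and its proof is a variant of the Parseval argument in \cite[Theorem~3.2]{iwaniec}. Our choice of the finite sum is an instance of the linear independence of multiplicative functions (cf.\ \cite{kmp}).

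In Section~\ref{sec:proof} we deduce Theorem~\ref{main} from an asymptotic formula, Proposition~\ref{main-proposition}. The approximate functional equation is derived in Section~\ref{sec:approx}, the form $\bP$ is constructed in Section~\ref{sec:test}, and the two are combined in Section~\ref{sec:average}.

\section{Notations and Preliminaries}\label{sec:background}

\subsection{The Base Field}
We write $\ringO_F$, $\Dif$ and $\A$ for the ring of integers, the different and the ad\`ele ring of $F$, and $\norm$ for the absolute norm. Put $d_F=\norm(\Dif)$. The letters $\m,\n,\q$ stand for nonzero integral ideals, and throughout the paper
$$Q=\norm(\q).$$
An idele $y$ has real components $y_\infty=(y_1,\dots,y_n)$, a fractional ideal $(y)$, and the norm $|y|=|y_1\cdots y_n|/\norm((y))$. Let $\psi$ be the standard character of $F\backslash\A$. It equals $\exp(2\pi i\sum_jx_j)$ at infinity and is trivial on $\Dif^{-1}\ringO_{F_v}$ at each finite place $v$. The measure $dx$ gives $F\backslash\A$ volume $1$. The measure $d^\times y$ is $dy_j/|y_j|$ at the real places and gives each $\ringO_{F_v}^\times$ volume $1$.

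\subsection{Hilbert Modular Forms}\label{sec:hmf}
Let $G=\mathrm{PGL}_2$, let $B$ be its upper triangular subgroup, and put
$$b(x,y)=\begin{bmatrix}y&x\\0&1\end{bmatrix},\qquad r(\bt)=\left(\begin{bmatrix}\cos\theta_j&\sin\theta_j\\-\sin\theta_j&\cos\theta_j\end{bmatrix}\right)_{1\le j\le n}.$$
Let $K_0(\q)$ consist of the elements of $\prod_{v<\infty}\GL_2(\ringO_{F_v})$ whose lower left entry is divisible by $\q$. The elements $\kappa=r(\bt)u$ with $u\in K_0(\q)$ form a compact subgroup $K$ of $G(\A)$. The set
$$\Omega=B(\A)K$$
is open in $G(\A)$, and by the Iwasawa decomposition it is stable under right multiplication by $G(F_\infty)$. We normalize the Haar measure of $G(\A)$ so that on $\Omega$, in the coordinates $z=b(x,y)\kappa$, it is $|y|^{-1}dx\,d^\times y\,d\kappa$, where $K$ has volume $1$. The inner product and the norm of $L^2(G(F)\backslash G(\A))$ are written $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$.

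Let $\bk\in2\mathbb{N}^n$, so that each $k_j\geq2$. A function $\varphi$ has \emph{type} $(\bk,\q)$ if $\varphi(zr(\bt)u)=e^{i\bk\cdot\bt}\varphi(z)$ for all $r(\bt)u\in K$. The lowering operator at the $j$-th real place is the left invariant differential operator
$$\Low_j=e^{-2i\theta_j}\left(-iy_j\frac{\partial}{\partial x_j}+y_j\frac{\partial}{\partial y_j}+\frac i2\frac{\partial}{\partial\theta_j}\right).$$
The space $S_{\bk}(\q)$ of Hilbert cusp forms of weight $\bk$, level $\q$ and trivial character consists of the cusp forms on $G(F)\backslash G(\A)$ of type $(\bk,\q)$ that are killed by every $\Low_j$. It is finite dimensional.

We group the terms of the usual Fourier expansion by ideals. Let $W(y_\infty)=\prod_jy_j^{k_j/2}e^{-2\pi y_j}$ if all $y_j>0$, and $W(y_\infty)=0$ otherwise. Define the \emph{Fourier mode} $e_\m$ on $\Omega$ by
\begin{equation}\label{eqn:mode}
e_\m\big(b(x,y)r(\bt)u\big)=\frac{e^{i\bk\cdot\bt}}{\sqrt{\norm(\m)}}\sum_{\substack{\alpha\in F^\times\\(\alpha y)\Dif=\m}}W(\alpha y_\infty)\psi(\alpha x).
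\end{equation}
This is well defined because $(\alpha y)\subset\Dif^{-1}$, and it is left $B(F)$-invariant. The elements $\alpha$ lie in a lattice, so the series and its derivatives converge locally uniformly. Differentiating term by term gives $\Low_je_\m=0$. The Fourier coefficients of $\f\in S_{\bk}(\q)$, normalized as in \cite{ht-level}, are defined by the absolutely convergent expansion
$$\f=\sum_\m C_\f(\m)e_\m\qquad\text{on }\Omega.$$

The space $S_{\bk}^{\mathrm{new}}(\q)$ is the orthogonal complement of the oldforms. It has as a basis the set $\Pi_{\bk}(\q)$ of \emph{primitive} forms, that is, its Hecke eigenforms with $C_\f(\ringO_F)=1$. We use the following standard facts (see \cite{miyake}, \cite[Section~2]{shimura} and \cite[Chapter~3]{bump}).
\begin{enumerate}
\item[(N1)] If $\f$ is primitive, then $C_\f$ is real and multiplicative, and $C_\f(\p)^2-C_\f(\p^2)=1$ for every prime $\p$ not dividing the level.
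\item[(N2)] If $\g\ne\g'$ are primitive forms, of any weights and levels, then $C_\g(\p)\neq C_{\g'}(\p)$ for infinitely many primes $\p$.
\item[(N3)] If $\q$ is prime, the oldforms in $S_{\bk}(\q)$ are spanned by the forms $\h\in\Pi_{\bk}(\ringO_F)$ and by their translates at $\q$. The coefficients of the translates vanish at all $\m$ not divisible by $\q$.
\end{enumerate}

\subsection{Spectral Gap}
The next lemma says that an almost holomorphic function is close to a holomorphic cusp form. For $k_j=2$ it uses Selberg's bound over $F$: \emph{if a real component of a cuspidal representation of $G(\A)$ lies in the principal or the complementary series, then its Casimir eigenvalue is at least $3/16$.} This is a consequence of the work of Gelbart and Jacquet \cite{gj-lift}; see \cite[Theorem~1]{blomer-brumley} for a stronger bound.

\begin{lemma}\label{lem:gap}
Let $\varphi$ be a smooth, compactly supported function of type $(\bk,\q)$ on $G(F)\backslash G(\A)$, and let $\bP$ be its orthogonal projection to $S_{\bk}(\q)$. Then
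$$\|\varphi-\bP\|^2\le\frac{16}3\sum_{j=1}^n\|\Low_j\varphi\|^2.$$
\end{lemma}

\begin{proof}
The space $L^2(G(F)\backslash G(\A))$ is the orthogonal sum of the cuspidal representations, the characters, and a direct integral of unitary principal series \cite{gj-analytic}. Each component $\phi$ of $\varphi$ has type $(\bk,\q)$, so the characters do not occur. If the Casimir operator at the $j$-th place acts on $\phi\neq0$ by $\lambda_j$, then
$$\|\Low_j\phi\|^2=\delta_j\|\phi\|^2,\qquad\text{where }\ \delta_j=\lambda_j+\frac{k_j}2\left(\frac{k_j}2-1\right).$$
This identity and the list of unitary representations used next may be found in \cite[Sections~2.2, 2.5 and 2.6]{bump}.

In the principal and complementary series we have $\lambda_j>0$, so $\delta_j\ge2$ if $k_j\geq4$. If $k_j=2$, then $\delta_j=\lambda_j$ is at least $3/16$ in the cuspidal spectrum and at least $1/4$ in the continuous spectrum. In a discrete series, the lowest weight $w$ is even and at most $k_j$, and $\lambda_j=\frac w2(1-\frac w2)$. Thus $\delta_j\geq2$ unless $w=k_j$.

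Therefore either $\sum_j\delta_j\ge3/16$, or $\phi$ is cuspidal and killed by every $\Low_j$, in which case $\phi\in S_{\bk}(\q)$. Summing and integrating over the components of the first kind proves the lemma.
\end{proof}

\section{Rankin-Selberg Convolution}\label{sec:rs}
Let $\f\in\Pi_{\bk}(\q)$ and $\g\in\Pi_{\bl}(\n)$, where $\q$ is a prime not dividing $\n$. Write $\zeta_F^{\m}$ for the Dedekind zeta function without its Euler factors at the primes dividing $\m$. For $\Re(s)>1$, the convolution is the absolutely convergent series
$$L(\f\otimes\g,s)=\zeta_F^{\n\q}(2s)\sum_\m\frac{C_\f(\m)C_\g(\m)}{\norm(\m)^s}.$$
Its archimedean factor is
$$L_\infty(s)=(2\pi)^{-2ns}\prod_{j=1}^n\Gamma\left(s+\frac{|k_j-l_j|}2\right)\Gamma\left(s-1+\frac{k_j+l_j}2\right).$$
The completed function $\Lambda(s)=\norm(\Dif^2\n\q)^sL_\infty(s)L(\f\otimes\g,s)$ is entire, is bounded in vertical strips, and satisfies
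\begin{equation}\label{eqn:fe}
\Lambda(s)=\Lambda(1-s).
\end{equation}
See \cite{jacquet} and \cite{gelbart-shahidi}, and \cite{prasad-ramakrishnan} for the sign. (The local root number is $(-1)^{\max(k_j,l_j)}=1$ at a real place. It is $1$ at a finite place, because one of the two forms is unramified there and both have trivial character.)

\section{Proof of Main Result}\label{sec:proof}
Call a finitely supported real function $c$ on the nonzero integral ideals \emph{admissible} if
\begin{equation}\label{eqn:admissible}
\sum_\m c(\m)C_\h(\m)=0\qquad\text{for all }\h\in\Pi_{\bk}(\ringO_F).
\end{equation}
For a primitive form $\g$ of level $\n$, put
$$\beta_\g(\m)=\frac{C_\g(\m)}{\sqrt{\norm(\m)}},\qquad\rho_\n=\mathop{\mathrm{Res}}_{s=1}\zeta_F^\n(s)>0.$$
Sections~\ref{sec:approx} to~\ref{sec:average} establish the following formula.

\begin{proposition}\label{main-proposition}
Let $c$ be admissible. For each prime $\q$ of sufficiently large norm there are complex numbers $w_\f$, indexed by $\f\in\Pi_{\bk}(\q)$, with the following property. For every fixed primitive form $\g\in\Pi_{\bl}(\n)$, of any even weight and any level,
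$$\sum_{\f\in\Pi_{\bk}(\q)}w_\f\,L\left(\f\otimes\g,\frac12\right)=\rho_\n\log Q\sum_\m c(\m)\beta_\g(\m)+O(1)$$
as $Q\to\infty$. The implied constant depends only on $F$, $\bk$, $c$ and $\g$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $\g\ne\g'$. Let $\beta_1,\dots,\beta_r$ be a list of the functions $\beta_{\g'}$ and $C_\h$, where $\h$ runs through $\Pi_{\bk}(\ringO_F)$. For each $i$, there are infinitely many primes $\p$ such that $\beta_i$ differs from $\beta_\g$ at $\p$ or at $\p^2$. For $\beta_{\g'}$ this is (N2). For $C_\h$ it follows from (N1), since for $\p\nmid\n$ we have
$$C_\h(\p)^2-C_\h(\p^2)=1\neq\norm(\p)^{-1}=\beta_\g(\p)^2-\beta_\g(\p^2).$$
Hence we may choose pairwise coprime prime powers $\fa_1,\dots,\fa_r$ with $\beta_i(\fa_i)\ne\beta_\g(\fa_i)$. For $I\subset\{1,\dots,r\}$, put
$$c\Big(\prod_{i\in I}\fa_i\Big)=\prod_{i\notin I}\big(-\beta_i(\fa_i)\big),$$
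and let $c$ vanish at all other ideals. Every multiplicative function $\beta$ then satisfies
$$\sum_\m c(\m)\beta(\m)=\prod_{i=1}^r\big(\beta(\fa_i)-\beta_i(\fa_i)\big).$$
The product is zero for $\beta=\beta_1,\dots,\beta_r$ and nonzero for $\beta=\beta_\g$. In particular $c$ is admissible. By Proposition~\ref{main-proposition}, as $Q\to\infty$,
$$\Big|\sum_\f w_\f\,L\big(\f\otimes\g,\tfrac12\big)\Big|\longrightarrow\infty,\qquad\sum_\f w_\f\,L\big(\f\otimes\g',\tfrac12\big)=O(1).$$
By hypothesis the two sums are equal for primes $\q$ of arbitrarily large norm. This is a contradiction.
\end{proof}

\begin{remark}
Any finite number of forms $\g'\neq\g$ may be put on the list. So for distinct primitive forms $\g_1,\dots,\g_d$ and every prime $\q$ of large norm, the functions $\f\mapsto L(\f\otimes\g_i,\frac12)$ on $\Pi_{\bk}(\q)$ are linearly independent. Linear independence of Rankin-Selberg central values has also been studied by Xue \cite{xue}.
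\end{remark}

\section{Approximate Functional Equation}\label{sec:approx}
We keep the notation of Section~\ref{sec:rs} and follow the usual contour argument (cf.\ \cite[Section~5.2]{iwaniec-kowalski}). The function
$$\gamma(u)=\norm(\Dif^2\n)^u\,\frac{L_\infty(\frac12+u)}{L_\infty(\frac12)}$$
does not depend on $\f$ or $\q$. It is holomorphic for $\Re(u)>-\frac12$, it decays exponentially in vertical strips, and $\gamma(0)=1$. For $t>0$, define
$$V(t)=\frac1{\pi i}\int_{(2)}t^{-u}\gamma(u)\zeta_F^{\n\q}(1+2u)\frac{du}u.$$

\begin{proposition}\label{prop:afe}
For every $\f\in\Pi_{\bk}(\q)$,
\begin{equation}\label{eqn:afe}
L\left(\f\otimes\g,\frac12\right)=\sum_\m C_\f(\m)\beta_\g(\m)V\left(\frac{\norm(\m)}Q\right).
\end{equation}
Moreover, uniformly in $\q$,
\begin{equation}\label{eqn:V}
V(t)=\begin{cases}\rho_\n(1-Q^{-1})\log(1/t)+O(1)&\text{if }t\le1,\\O(t^{-2})&\text{if }t>1.\end{cases}
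\end{equation}
\end{proposition}

\begin{proof}
Move the integral of $\Lambda(\frac12+u)/u$ from $\Re(u)=2$ to $\Re(u)=-2$ and apply (\ref{eqn:fe}). This gives
$$\Lambda\left(\frac12\right)=\frac1{\pi i}\int_{(2)}\Lambda\left(\frac12+u\right)\frac{du}u,$$
and (\ref{eqn:afe}) follows on inserting the Dirichlet series. The bound $V(t)\ll t^{-2}$ is immediate from the definition. For $t\le1$, write
$$\zeta_F^{\n\q}(1+2u)=(1-Q^{-1-2u})\zeta_F^\n(1+2u),$$
and move the line to $\Re(u)=-\frac14$. The first factor has modulus at most $2$ for $\Re(u)\geq-\frac14$. Hence the new integral is $O(1)$, and the double pole at $u=0$ contributes $\rho_\n(1-Q^{-1})\log(1/t)+O(1)$.
\end{proof}

\section{Construction of the Test Form}\label{sec:test}

\subsection{A Neighborhood of the Cusp}
In this subsection $\q$ need not be prime. Define the height on $\Omega$ by $H(b(x,y)\kappa)=|y|$, and put
$$\Omega(Y)=\{z\in\Omega:H(z)>Y\}.$$

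\begin{lemma}\label{lem:embed}
The natural map $B(F)\backslash\Omega(1/Q)\to G(F)\backslash G(\A)$ is injective.
\end{lemma}

\begin{proof}
Suppose that $\sigma\,b(x,y)\kappa=b(x',y')\kappa'$ with $\sigma\in G(F)$ and $\sigma\notin B(F)$. Then $\tau=b(x',y')^{-1}\sigma\,b(x,y)$ lies in $K$. The quantity $\prod_v|\tau_{21}|_v^2/|\det\tau|_v$ does not depend on the matrix representing $\tau$, and it is at most $Q^{-2}$ on $K$. On the other hand, $\tau_{21}=\sigma_{21}y$ with $\sigma_{21}\in F^\times$, and $\det\tau=(y/y')\det\sigma$. By the product formula, the quantity equals $|y||y'|$. Hence $|y|$ and $|y'|$ cannot both exceed $1/Q$.
\end{proof}

Define a measure $\mu$ on $(0,\infty)$, depending only on $F$ and $\bk$, by
$$\int\Phi\,d\mu=\frac1{d_F}\int_{(0,\infty)^n}\Phi(d_Fy_1\cdots y_n)\prod_{j=1}^ny_j^{k_j-2}e^{-4\pi y_j}\,dy_j.$$
Since every $k_j\ge2$, we have
\begin{equation}\label{eqn:mu}
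\mu\big((1,2)\big)>0\qquad\text{and}\qquad\int\big(t^{1/2}+t^{-1/2}\big)\,d\mu(t)<\infty.
\end{equation}

\begin{lemma}[Parseval's identity]\label{lem:parseval}
Let $A_\m$ be measurable functions on $(0,\infty)$ such that the series below, expanded by (\ref{eqn:mode}), converges absolutely. Then for $X>0$,
$$\int_{B(F)\backslash\Omega(1/X)}\Big|\sum_\m A_\m\big(\norm(\m)H\big)e_\m\Big|^2=\sum_\m\int_{\norm(\m)/X}^\infty|A_\m(t)|^2\,d\mu(t).$$
\end{lemma}

\begin{proof}
The integrand is right $K$-invariant. Integrate over $x\in F\backslash\A$, using the orthogonality of the characters $\psi(\alpha x)$. Then unfold the sum over $\alpha\in F^\times$ against the integral over $y\in F^\times\backslash\A^\times$. The left side becomes
$$\sum_\m\int_{\substack{(y)\Dif=\m\\|y|>1/X}}\big|A_\m(\norm(\m)|y|)\big|^2\,W(y_\infty)^2\,\frac{d^\times y}{\norm(\m)|y|}.$$
In the $\m$-th integral, the finite part of $y$ runs over a set of volume $1$, and $\norm(\m)|y|=d_F|y_1\cdots y_n|$. This gives the right side.
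\end{proof}

\begin{lemma}\label{lem:mean-square}
For $\f\in S_{\bk}(\q)$ and $X\geq Q$, we have
$$\sum_{\norm(\m)\le X}|C_\f(\m)|^2\ll_{F,\bk}\frac XQ\,\|\f\|^2.$$
\end{lemma}

\begin{proof}
Put $T=X/Q$, and let $a\in G(F_\infty)$ be $\mathrm{diag}(2T,1)$ at the first real place and $1$ elsewhere. For $z=b(x,y)r(\bt)u$, the Iwasawa decomposition gives
$$H(za)=\frac{2T}{4T^2\sin^2\theta_1+\cos^2\theta_1}\,H(z).$$
So $\Omega(1/Q)a^{-1}$ contains every $z\in\Omega(1/X)$ with $|\sin\theta_1|\le1/(2T)$. These angles make up a proportion $\gg1/T$ of the circle, and $|\f(z)|$ does not depend on $\bt$. By Lemma~\ref{lem:embed}, the right translate $B(F)\backslash\Omega(1/Q)a^{-1}$ embeds in $G(F)\backslash G(\A)$. Hence
$$\|\f\|^2\ge\int_{B(F)\backslash\Omega(1/Q)a^{-1}}|\f|^2\gg\frac1T\int_{B(F)\backslash\Omega(1/X)}|\f|^2.$$
By Lemma~\ref{lem:parseval}, the last integral is at least $\mu((1,2))\sum_{\norm(\m)\le X}|C_\f(\m)|^2$.
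\end{proof}

\subsection{Application of the Spectral Gap}

\begin{proposition}\label{prop:test}
Let $c$ be admissible. For each prime $\q$ of sufficiently large norm there is a form $\bP\in S_{\bk}^{\mathrm{new}}(\q)$ such that
$$\|\bP\|\ll1\qquad\text{and}\qquad\sum_{\norm(\m)\le Q}|C_\bP(\m)-c(\m)|^2\ll Q^{-1/4}.$$
The implied constants depend only on $F$, $\bk$ and $c$.
\end{proposition}

\begin{proof}
Take $Q\geq16$ so large that $\norm(\m)<Q^{1/2}$ on the support of $c$. Choose a smooth function $\chi:(0,\infty)\to[0,1]$ that is supported in $[Q^{-1/2},Q^{1/2}]$, equals $1$ on $[2Q^{-1/2},\frac12Q^{1/2}]$, and satisfies $t\chi'(t)\ll1$ uniformly in $Q$. Set
$$\varphi=\sum_\m c(\m)\,\chi\big(\norm(\m)H\big)\,e_\m.$$
On the support of $\varphi$, the height stays in a compact subset of $(1/Q,\infty)$. Both $F\backslash\A$ and the group of idele classes of norm $1$ are compact, so $\varphi$ has compact support in $B(F)\backslash\Omega(1/Q)$. By Lemma~\ref{lem:embed}, extension by zero makes $\varphi$ a smooth, compactly supported function of type $(\bk,\q)$ on $G(F)\backslash G(\A)$. Let $\bP$ be its orthogonal projection to $S_{\bk}(\q)$. By Lemma~\ref{lem:parseval}, $\|\bP\|\le\|\varphi\|\ll1$.

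For $\h\in S_{\bk}(\q)$, the polarized form of Lemma~\ref{lem:parseval} with $X=Q$ gives
$$\langle\h,\bP\rangle=\langle\h,\varphi\rangle=\Big(\int\chi\,d\mu\Big)\sum_\m c(\m)C_\h(\m).$$
The sum vanishes for $\h\in\Pi_{\bk}(\ringO_F)$ by (\ref{eqn:admissible}). It also vanishes for the translates in (N3), since $\q$ divides no ideal in the support of $c$. Thus $\bP\in S_{\bk}^{\mathrm{new}}(\q)$.

Next, put $\chi_1(t)=t\chi'(t)$. Since $\Low_je_\m=0$ and $y_j\,\partial H/\partial y_j=H$, we have
$$\Low_j\varphi=e^{-2i\theta_j}\sum_\m c(\m)\,\chi_1\big(\norm(\m)H\big)\,e_\m.$$
On the support of $\chi_1$ we have $t^{1/2}+t^{-1/2}\gg Q^{1/4}$. Lemma~\ref{lem:gap}, Lemma~\ref{lem:parseval} and (\ref{eqn:mu}) therefore give
$$\|\bP-\varphi\|^2\ll\sum_j\|\Low_j\varphi\|^2\ll\int\chi_1^2\,d\mu\ll Q^{-1/4}.$$
Finally, $\chi=1$ on $(1,2)$, so Lemmas~\ref{lem:embed} and~\ref{lem:parseval} give
\begin{align*}
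\|\bP-\varphi\|^2&\ge\sum_\m\int_{\norm(\m)/Q}^\infty|C_\bP(\m)-c(\m)\chi(t)|^2\,d\mu(t)\\
&\ge\mu\big((1,2)\big)\sum_{\norm(\m)\le Q}|C_\bP(\m)-c(\m)|^2.\qedhere
\end{align*}
\end{proof}

\section{Asymptotic Formula for Weighted Average}\label{sec:average}
We now prove Proposition~\ref{main-proposition}. Take $\bP$ from Proposition~\ref{prop:test}, and define the weights by
$$\bP=\sum_{\f\in\Pi_{\bk}(\q)}w_\f\,\f.$$
They do not depend on $\g$. Let $Q>\norm(\n)$, so that $\q\nmid\n$. Multiply (\ref{eqn:afe}) by $w_\f$ and sum over $\f$. Since $c$ is supported in $\norm(\m)\leq Q$, we obtain
$$\sum_{\f\in\Pi_{\bk}(\q)}w_\f\,L\left(\f\otimes\g,\frac12\right)=M+E_1+E_2,$$
where
\begin{align*}
M&=\sum_\m c(\m)\beta_\g(\m)V\big(\norm(\m)/Q\big),\\
E_1&=\sum_{\norm(\m)\le Q}\big(C_\bP(\m)-c(\m)\big)\beta_\g(\m)V\big(\norm(\m)/Q\big),\\
E_2&=\sum_{\norm(\m)>Q}C_\bP(\m)\beta_\g(\m)V\big(\norm(\m)/Q\big).
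\end{align*}

\subsection{Main Term $M$}
The support of $c$ is a fixed finite set, so (\ref{eqn:V}) gives
$$M=\rho_\n\log Q\sum_\m c(\m)\beta_\g(\m)+O(1).$$

\subsection{Error Terms $E_1$ and $E_2$}
Lemma~\ref{lem:mean-square}, applied to $\g$ in its own weight and level, shows that $\sum_{\norm(\m)\le X}|C_\g(\m)|^2\ll_\g X$ for all $X\ge1$. Hence
\begin{equation}\label{eqn:dyadic}
\sum_{X/2<\norm(\m)\le X}|\beta_\g(\m)|^2\ll1,\qquad\sum_{\norm(\m)\le Q}|\beta_\g(\m)|^2\ll\log Q.
\end{equation}
In $E_1$ we have $V\ll\log Q$ by (\ref{eqn:V}). The Cauchy-Schwarz inequality, Proposition~\ref{prop:test} and (\ref{eqn:dyadic}) give
$$E_1\ll Q^{-1/8}(\log Q)^{3/2}.$$
We split $E_2$ into the ranges $2^{i-1}Q<\norm(\m)\le2^iQ$ with $i\ge1$. In the $i$-th range, $V\ll4^{-i}$ by (\ref{eqn:V}), and $\sum|C_\bP(\m)|^2\ll2^i$ by Lemma~\ref{lem:mean-square} and the bound $\|\bP\|\ll1$. The Cauchy-Schwarz inequality and (\ref{eqn:dyadic}) give
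$$E_2\ll\sum_{i\ge1}2^{i/2}4^{-i}\ll1.$$
This proves Proposition~\ref{main-proposition}, and with it Theorem~\ref{main}.\qed

\end{document}
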